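\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Sym}{\mathop{\rm Sym}}
\begin{document}

\begin{center}
{\Large\bf Domain Walls in Noncommutative U($N$)\\[2mm]
Tachyon Field Theory of Arbitrary Dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the flat tachyon walls of the DBI type noncommutative (NC) action
of $N$ unstable D$p$-branes, for all $p$ and $N$ and exactly in the NC
parameter. On a single brane the NC field strength is constant unless the
tachyon vanishes identically. This proves the conjecture of Kim, Kwon and Lee
for NC kinks in every dimension. The exception cannot be removed, since at
zero tachyon there are solutions containing arbitrary functions. On $N$ branes
the gauge equation forces the tachyon to be a direct sum of the known Abelian
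profiles, except when the field strength is critical. There we find
irreducible non-Abelian kinks, whose electric flux does not commute with the
tachyon. A kink of rank $k$ is smooth, depends on $k^2+1$ parameters, and has
exactly the tension of $k$ D$(p-1)$-branes. Non-Abelian kinks also exist for
the symmetrized trace action.
\end{abstract}

\section{Introduction}

An unstable D$p$-brane contains stable D$(p-1)$-branes as kinks of its tachyon
field~\cite{SenRev}. In the Dirac-Born-Infeld (DBI) type effective
theory~\cite{Garousi} a single kink is singular, although its tension and
worldvolume action are correct~\cite{SenKink}. Electromagnetic fields give it
a finite thickness, and on one commutative brane there are six types of
regular flat walls~\cite{KKL03,KKKL}. For two coincident branes, singular
kinks proportional to the unit matrix and their non-Abelian fluctuations were
studied in Ref.~\cite{CTT}.

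A constant two-form background leads to a noncommutative (NC) description of
the brane~\cite{SW}. Banerjee, Kim and Kwon proposed a DBI type NC tachyon
action and found its kinks for $p=1$, with an extension to parallel electric
fields for higher $p$~\cite{BKK}. Kim, Kwon and Lee obtained the six types of
walls for all $p$ in the absence of the NC gauge field~\cite{KKL}. They
included the NC U(1) gauge field for $p=2$, found its field strength to be
constant, and conjectured the same for arbitrary $p$. To our knowledge the
conjecture has remained open, and the corresponding classification for
$N\ge2$ has not been made even in the commutative theory.

In this paper we solve both problems. In section 2 we reduce the star product
equations of a flat wall to matrix differential equations, with no expansion
in derivatives or in the NC parameter. In section 3 we prove that every flat
wall is the direct sum of a part with constant field strength and a part with
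zero tachyon. For $N=1$ this is the conjecture. The second part can contain
arbitrary functions, already for $p=2$. In section 4 we determine all tachyon
profiles. Away from the critical field strength they are diagonal. At the
critical field strength they obey a first-order matrix equation, whose generic
solution is a new non-Abelian kink. We compute its tension and construct such
kinks for the symmetrized trace as well. Section 5 contains a summary and
states the limits of the classification.

\section{Flat Walls in NC Tachyon Field Theory}

Let $G_{\mu\nu}$ be a constant Lorentzian open string metric and
$\theta^{\mu\nu}$ a constant NC parameter of any rank, so that
$[x^\mu,x^\nu]_*=i\theta^{\mu\nu}$. We omit hats on the NC fields $T$ and
$A_\mu$, which are Hermitian $N\times N$ matrices. With
$D_\mu=\partial_\mu-i[A_\mu,\ ]_*$ and
$F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu-i[A_\mu,A_\nu]_*$, the
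action is
\begin{equation}\label{act}
I=-\hat{\cal T}_p\int d^{p+1}x\,\tr\,[V(T)*S],\qquad S*S=-{\det}_*M,
\end{equation}
where
\begin{align}
M_{\mu\nu}&=G_{\mu\nu}+F_{\mu\nu}+\tfrac12\{D_\mu T,D_\nu T\}_*,\\
{\det}_*M&=\frac{1}{(p+1)!}\,\epsilon^{\mu_0\cdots\mu_p}
\epsilon^{\nu_0\cdots\nu_p}M_{\mu_0\nu_0}*\cdots*M_{\mu_p\nu_p},
\end{align}
and $V(T)$ is formed with star products. For $N=1$ this is the action of
Refs.~\cite{BKK,KKL}. For $\theta=0$ it is the ordinary trace action used in
Ref.~\cite{CTT}. The potential is smooth and positive, with $V(0)=1$,
$V(\pm\infty)=0$ and $V_T\equiv dV/dT\ne0$ for $T\ne0$. The standard example
is $V=1/\cosh(T/R)$. We consider regular configurations, for which the fields
are smooth and $S$ is positive definite.

\subsection{Ansatz and Bianchi identity}

Write $x=x^1$, $v^\mu=\theta^{1\mu}$ and $\partial_v=v^\mu\partial_\mu$. The
ansatz and gauge of Ref.~\cite{KKL} are
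\begin{equation}\label{ans}
T=T(x),\qquad F_{\mu\nu}=F_{\mu\nu}(x),\qquad v^\mu A_\mu=0 .
\end{equation}
Star products among functions of $x$ are ordinary matrix products. The gauge
condition gives $\partial_vA_\mu=v^\nu F_{\nu\mu}$, and hence
$\partial_v^2A_\mu=0$. We define the covariant normal of the wall by
\begin{equation}\label{ndef}
n_\mu(x)\equiv D_\mu x=\delta^1_\mu-\partial_vA_\mu
=\delta^1_\mu+F_{\mu\nu}v^\nu .
\end{equation}
The star product of $A_\mu$ with a function $O(x)$ terminates at first order,
so that
\begin{equation}\label{DO}
D_\mu O=\tfrac12\{n_\mu,O'\}-i[A_\mu,O].
\end{equation}
Here a prime is $d/dx$, and brackets without a star are pointwise.

We call a configuration (\ref{ans}) a \emph{flat wall} if the covariant
gradients of the fields point along the normal,
\begin{equation}\label{chain}
D_\mu O=n_\mu O'\quad\mbox{for }O=T,\ F_{\nu\rho}
\mbox{ and their $x$-derivatives}.
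\end{equation}
For $N=1$ this follows from Eq.~(\ref{DO}), so nothing has been added to the
ansatz of Ref.~\cite{KKL}. For $N\ge2$ it is part of the definition. At
$\theta=0$ it states, in the gauge $A_1=0$, that the fields are covariantly
constant along the wall. From now on $O$ denotes any field listed in
Eq.~(\ref{chain}).

The right-hand side of Eq.~(\ref{chain}) is annihilated by $\partial_v$.
Applying $\partial_v$ to Eq.~(\ref{DO}) therefore gives $[n_\mu,O]=0$, and
comparing the two equations then gives $[A_\mu,O]=0$. Next we use
$[D_\mu,D_\nu]=-i[F_{\mu\nu},\ ]_*$. Acting on $x$ it gives
$n_\mu n_\nu'-n_\nu n_\mu'=0$. Acting on $O$ it gives
$-i[F_{\mu\nu},O]=(n_\mu n'_\nu-n_\nu n'_\mu)O'=0$, and differentiation yields
$[F',O]=0$. Together with the Bianchi identity we have
\begin{equation}\label{kin}
[A,O]=[F,O]=[F',O]=0,\qquad n\wedge n'=0,\qquad n\wedge F'=0 .
\end{equation}
These relations do not require $T$ to commute with $T'$. If $\Lambda(x)$ lies
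at each $x$ in the algebra generated by $1$ and the $O$'s, then
$[A,\Lambda]=0$ and $[n,\Lambda']=-[n',\Lambda]=0$. Thus
$D_\mu\Lambda=n_\mu\Lambda'$ as well.

The $F_{\mu\nu}(x)$ are commuting Hermitian matrices. On a dense open set of
$x$ the number of their distinct joint eigenvalues is locally constant, and
the joint spectral projectors $\pi$ are smooth. Since $[\pi',F]=-[\pi,F']=0$,
the matrix $\pi'$ commutes with $\pi$. Then $\pi'=\pi\pi'+\pi'\pi$ forces
$\pi'=0$. Hence there is a dense union of intervals, on each of which the
fields split into fixed \emph{blocks} with $F$ proportional to the unit
matrix. We choose the intervals so that in each block $n$ vanishes either
everywhere or nowhere.

In a block, $n\wedge n'=0$ gives $n_\mu=\rho(x)m_\mu$ with a constant
covector $m\ne0$. A dot will denote $\rho\,d/dx$, and $Q=\dot T$. By a
unimodular change of tensor basis, which preserves ${\det}_*$, we arrange
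$\mu=(\perp,i)$ with $m_\perp=1$ and $m_i=0$. Let $E=G+F$, and let
$C^{\mu\nu}=\partial\det E/\partial E_{\mu\nu}$ be its cofactor. We set
\begin{equation}\label{ab}
H=(E_{ij}),\quad \alpha_0=-\det H,\quad
\alpha=-C^{\mu\nu}n_\mu n_\nu=\rho^2\alpha_0,\quad \beta=-\det E .
\end{equation}
The sign of $\alpha$ is opposite to that of Ref.~\cite{KKL}. Where
$\rho\ne0$, the Bianchi identity says that $H$ is constant. Only the entry
$M_{\perp\perp}=E_{\perp\perp}+Q^2$ is a nontrivial matrix, so
\begin{equation}\label{S2}
S^2=\beta+\alpha_0Q^2=\beta+\alpha T'^2 .
\end{equation}

\subsection{Construction of the gauge potential}

We will classify the pairs $(T,F)$, and so we must check that the field
strengths we find come from potentials. Let $F(x)=F(0)+m\wedge w(x)$ be
scalar valued, with $n=\rho m$ and $\rho$ nowhere zero. For $v\ne0$ choose
linear coordinates $(x,s,z)$ such that $[x,s]_*=i$ and the $z$'s commute with
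$x$ and $s$. Then $\partial_v=\partial_s$. Put
\begin{equation}
A_s=0,\qquad A_\mu=s\,[\delta^1_\mu-n_\mu(x)]+a_\mu(z)
+\int_0^x\frac{w_\mu}{\rho}\,dx\quad(\mu\ne s).
\end{equation}
For $v=0$ we simply omit $s$. The components $F_{\mu s}$ agree with
Eq.~(\ref{ndef}). The others equal $F^{(a)}+m\wedge w-s\,n\wedge n'$, where
$F^{(a)}$ is the field strength of $a(z)$, and the last term vanishes.

It remains to give $F^{(a)}$ an arbitrary constant value. Divide the $z$'s
into central coordinates and $z^1,\dots,z^r$, on which $\theta$ is
invertible. Up to fixed constants, the components of $F^{(a)}$ along
$x,z^1,\dots,z^r$ are $-i$ times the star commutators of $a_x$ and
$a_k+(\theta^{-1})_{kl}z^l$. An antisymmetric matrix of odd order $r+1$ has
rank at most $r$, so it is the commutator matrix of $r+1$ linear forms in the
$z^k$. The remaining components are adjusted independently by terms linear in
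the central coordinates. Thus the potential exists, and it is linear when $F$
is constant.

\subsection{Equations of motion}

To vary the matrix square root we introduce the positive matrix
\begin{equation}\label{Y}
Y=\int_0^\infty d\sigma\,e^{-\sigma S}\,V(T)\,e^{-\sigma S},\qquad
\{S,Y\}=V(T).
\end{equation}
It is the only solution of the second equation. We also write
$dV[K]=\frac{d}{d\sigma}V(T+\sigma K)|_{\sigma=0}$. Now make an arbitrary
rapidly decreasing variation about a flat wall, not restricted to the ansatz.
Cyclicity of $\int\tr$ gives
\begin{align}
\delta\int\tr V*S&=\int\tr\big(dV[S]\,\delta T-Y*\delta\,{\det}_*M\big)
\nonumber\\
&=\int\tr\big(dV[S]\,\delta T-\Lambda^{\mu\nu}*\delta M_{\mu\nu}\big).
\end{align}
Here $\Lambda^{\mu\nu}$ is a sum of products of $Y$ with entries of the
background $M$, so it is block diagonal. The cofactors of the row and column
$\perp$ do not contain $M_{\perp\perp}$. In each block, therefore,
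$\Lambda^{\perp\nu}=YC^{\perp\nu}$ and $\Lambda^{\nu\perp}=YC^{\nu\perp}$.

We insert $\delta F_{\mu\nu}=D_\mu\delta A_\nu-D_\nu\delta A_\mu$ and
$\delta(D_\nu T)=D_\nu\delta T-i[\delta A_\nu,T]_*$ and integrate by parts.
Because $D_\mu T=m_\mu Q$ and $D_\mu\Lambda=m_\mu\dot\Lambda$, no other
component of $\Lambda$ contributes. In terms of
\begin{equation}
C^\nu_{\rm S}=\tfrac12(C^{\perp\nu}+C^{\nu\perp}),\quad
C^\nu_{\rm A}=\tfrac12(C^{\perp\nu}-C^{\nu\perp}),\quad
P=\alpha_0\{Q,Y\},
\end{equation}
the coefficient of $\delta(D_\nu T)$ is $-C_{\rm S}^\nu\{Q,Y\}$, and
$C_{\rm S}^\perp=-\alpha_0$. The tachyon and gauge equations become
\begin{align}
\dot P&=dV[S],\label{te}\\
2\,(C_{\rm A}^\nu Y)\dot{}+iC_{\rm S}^\nu\,[T,\{Q,Y\}]&=0.\label{ge}
\end{align}
These are exact in $\theta$.

For $N=1$ the background values of $T$, $F$ and $DT$ all commute. The first
variation of any integrated star monomial in them is then independent of the
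order of its factors. Our results for $N=1$ therefore hold for every ordering
of the action.

\section{NC Field Strength on a Flat Wall}

In each block $\alpha$ vanishes either nowhere or everywhere on the interval,
since $\alpha_0$ is constant where $\rho\neq0$. We examine the two cases and
then join the intervals.

\subsection{Constant field strength for $\alpha\ne0$}

We combine the gauge equation with momentum conservation, following the idea
used for one commutative brane in Ref.~\cite{KKKL}. Let $\kappa=\tr Y>0$. The
trace of Eq.~(\ref{ge}) shows that $\kappa C_{\rm A}^\nu$ is constant. From
Eqs.~(\ref{S2}), (\ref{Y}) and (\ref{te}) we obtain
\begin{align}
(\tr VS)\dot{}&=\tr\big(Q\,dV[S]\big)
+\tr Y\big(\dot\beta+\alpha_0\{Q,\dot Q\}\big)
=(\tr PQ)\dot{}+\kappa\dot\beta,\nonumber\\
\tr(VS-PQ)&=2\tr Y(S^2-\alpha_0Q^2)=2\kappa\beta .\nonumber
\end{align}
Hence
\begin{equation}\label{en}
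2(\kappa\beta)\dot{}=\kappa\dot\beta .
\end{equation}
The average of the row and column expansions of $\det E$ is
\begin{equation}\label{cof}
G_{\mu\nu}C_{\rm S}^\nu+F_{\mu\nu}C_{\rm A}^\nu=-\beta m_\mu .
\end{equation}
Since $\dot F_{ij}=0$ and $C_{\rm A}^\perp=0$, we also have
$\dot F_{\mu\nu}C_{\rm A}^\nu=-\frac12\dot\beta m_\mu$. Multiply
Eq.~(\ref{cof}) by $\kappa$ and differentiate. By Eq.~(\ref{en}),
\begin{equation}
G_{\mu\nu}(\kappa C_{\rm S}^\nu)\dot{}
=m_\mu\big[\tfrac12\kappa\dot\beta-(\kappa\beta)\dot{}\,\big]=0 .
\end{equation}
Thus every $\kappa C^{\perp\nu}$ is constant. The component $\nu={\perp}$ is
$-\kappa\alpha_0$ with $\alpha_0$ a nonzero constant. So $\kappa$ is
constant, and so are the $C^{\perp j}$. Finally, the cofactor identity
$E_{i\nu}C^{\perp\nu}=0$ reads
\begin{equation}
\alpha_0E_{i\perp}=H_{ij}C^{\perp j}.
\end{equation}
Its right-hand side is constant. Therefore all components of $F$ are constant
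in the block. No assumption was made on whether $n$ is spacelike, timelike or
null.

\subsection{Free functions for $\alpha=0$}

Here $\rho=0$ or $\alpha_0=0$. In both cases $P=0$, and $S=\sqrt\beta$ is a
positive scalar. Eq.~(\ref{te}) becomes $V_T(T)=0$, so $T=0$. If $\rho=0$,
Eq.~(\ref{ge}) holds identically.

Suppose that $\rho\ne0$ and $\det H=0$. Since $\beta>0$, the adjugate of $H$
has rank one, and we write it as $r^il^j$ with constant nonzero vectors $r$
and $l$. Then $\beta=\xi_+\xi_-$, where $\xi_+=E_{\perp i}r^i$ and
$\xi_-=l^jE_{j\perp}$. Eq.~(\ref{ge}) requires constancy of
\begin{equation}
\frac{\partial\sqrt\beta}{\partial F_{\perp i}}
=\pm\frac12\left(\sqrt{\frac{\xi_-}{\xi_+}}\;r^i
-\sqrt{\frac{\xi_+}{\xi_-}}\;l^i\right).
\end{equation}
This holds if and only if $\xi_-/\xi_+$ is constant, which is a single linear
relation among the $p$ functions $F_{\perp i}(x)$.

Such solutions occur on the D2-brane of Ref.~\cite{KKL}. Take the background
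$B_{01}=e$ with $0<|e|<1$, and put $g=1-e^2$. Then $G={\rm diag}(-g,g,1)$ and
$\theta^{01}=e/g$. For any smooth positive function $b(x)$, consider
\begin{equation}\label{ex}
T=0,\qquad F_{01}=-eg,\qquad F_{02}=g,\qquad F_{12}=b(x).
\end{equation}
We find $n=(0,g,e)$ and $n\wedge F'=0$, so subsection 2.2 supplies a
potential. Moreover $\alpha=0$ and
$\beta=g^2-F_{01}^2-gF_{02}^2+gF_{12}^2=gb^2$. The flux
$n_\mu\,\partial\sqrt\beta/\partial F_{\mu\nu}$ vanishes for $\nu=0$ and is
constant for $\nu=1,2$. Hence Eq.~(\ref{ex}) is an exact solution. It is an NC
counterpart of the planar supertube with arbitrary magnetic
profile~\cite{MNT}.

\subsection{Walls on the whole line}

It remains to exclude walls that pass from one case to the other as $x$
varies. Regard $\alpha=-C^{\mu\nu}n_\mu n_\nu$ as a Hermitian $N\times N$
matrix, polynomial in $F$. We have shown that $\alpha F'=0$ on a dense set,
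and so this holds everywhere. By Eq.~(\ref{kin}), $\alpha'$ is linear in $F'$
with coefficients commuting with $\alpha$. Thus
$(\alpha^2)'=2\alpha\alpha'=0$, and the kernel of $\alpha$ does not depend on
$x$. Both $T$ and $A$ commute with $\alpha$. On the kernel $T$ vanishes on a
dense set, hence everywhere. On its orthogonal complement $F'=0$.

We conclude that, \emph{for all $p$, $N$, $G$ and $\theta$, every regular flat
wall solution is the direct sum of a solution with constant $F$ and invertible
$\alpha$, and a solution with $T\equiv0$ and $\alpha\equiv0$. In particular,
for $N=1$ every regular solution of the form (\ref{ans}) with $T\not\equiv0$
has constant NC field strength.} This proves the conjecture of
Ref.~\cite{KKL}, and Eq.~(\ref{ex}) shows that the condition $T\not\equiv0$
is needed.

\section{NC Tachyon Kinks with NC U($N$) Gauge Field}

By section 3 it suffices to treat one block on the whole line, with constant
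scalar $F$ and $\alpha\ne0$. We take $m=n$, so that $Q=T'$ and
$\alpha_0=\alpha$. Eqs.~(\ref{te})--(\ref{ge}) are then equivalent to
\begin{equation}\label{red}
P'=dV[S],\qquad [T,P]=0,\qquad C_{\rm A}^\nu Y'=0 .
\end{equation}
For a quadratic kinetic term, the constraint $[T,P]=0$ would give $[T,T']=0$
at once. Here $P$ depends nonlinearly on two noncommuting matrices, and the
constraint has to be solved first.

\subsection{Solution of the constraint}

This step is algebraic and takes place at fixed $x$. The constraint implies
$[V,P]=0$. Let $\varepsilon=\sqrt\alpha$, which may be imaginary, and define
\begin{equation}
K_\pm=S\pm\varepsilon Q,\quad W_\pm=V\pm\frac P\varepsilon=\{K_\pm,Y\},\quad
Z=W_+W_-=V^2-\frac{P^2}{\alpha}.
\end{equation}
The $W_\pm$ commute, and $K_+K_-=K_-K_+=\beta$. Consequently
\begin{equation}\label{KW}
K_\mp W_\pm=\beta Y+K_\mp YK_\pm=W_\mp K_\pm,\qquad
K_\pm W_\mp K_\pm=\beta W_\pm .
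\end{equation}
It follows that $ZK_\pm=W_\pm K_\mp W_\pm=K_\pm Z$. So the Hermitian matrix
$Z$ commutes with $S$, $Q$, $V$ and $P$. We restrict to one of its
eigenspaces and treat $Z$ as a real number.

Suppose first that $Z\ne0$, and put $U=W_+^{-1}K_+$. Eq.~(\ref{KW}) gives
\begin{equation}\label{U}
U^2=\beta/Z,\qquad K_-=Z\,W_+^{-1}K_+W_+^{-1}.
\end{equation}
We claim that $\beta/Z>0$, and that $L=K_++\lambda W_+$ is invertible for
$\lambda=\sqrt{\beta/Z}$. There are three cases.

(i) $\alpha<0$. Then $\beta>0$ and $Z>0$. The Hermitian part of $L$ is
$S+\lambda V>0$, so $L$ is invertible.

(ii) $\alpha>0$ and $Z>0$. The commuting Hermitian matrices $W_\pm$ have
positive sum and product, so both are positive. Hence $U$ is similar to a
Hermitian matrix. It is nonzero, because $K_+=0$ would imply $K_-=0$ and
$S=0$. Thus $\beta>0$. This gives $S>\varepsilon|Q|$, so $K_+>0$ and $L>0$.

(iii) $\alpha>0$ and $Z<0$. If $\beta>0$, then $K_+>0$ and $U$ is again
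similar to a Hermitian matrix, which contradicts $U^2<0$. So $\beta\le0$ and
$\lambda\ge0$. With $\Gamma=\sqrt{-Z}\,W_+^{-1}$, Eq.~(\ref{U}) gives
\begin{equation}
L-\Gamma L\Gamma=\Delta\equiv2(S+\lambda V)>0,\qquad
1-\Gamma^2=2VW_+^{-1}.
\end{equation}
We apply the standard inertia argument for a Stein equation. On the positive
subspace of $W_+$ we have $|\Gamma|<1$, and on the negative subspace
$|\Gamma|>1$. The diagonal blocks of $L$ on these subspaces are therefore
\begin{equation}
L_{++}=\sum_{j\ge0}\Gamma^j\Delta_{++}\Gamma^j>0,\qquad
L_{--}=-\sum_{j\ge1}\Gamma^{-j}\Delta_{--}\Gamma^{-j}<0 .
\end{equation}
The Schur complement $L_{--}-L_{-+}L_{++}^{-1}L_{+-}$ is negative definite,
so $L$ is invertible. This also excludes $\beta=0$, for which $U$ would be
both invertible and nilpotent.

The claim is proved. Since $(U+\lambda)(U-\lambda)=0$ and
$U+\lambda=W_+^{-1}L$, we obtain $U=\lambda$, and then $K_\pm=\lambda W_\pm$.

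Now suppose that $Z=0$, which requires $\alpha>0$. Then $W_\pm\ge0$, and their
ranges are orthogonal complements. The second identity in Eq.~(\ref{KW})
gives $\beta\ge0$, so $K_\pm\ge0$. From $W_\pm K_\mp W_\pm=ZK_\pm=0$ we get
$K_\mp W_\pm=0$, and multiplication by $K_\pm$ gives $\beta=0$. Hence
$S=\varepsilon|Q|$. The ranges of $W_+$ and $W_-$ lie in the positive and
negative subspaces of $Q$, and being complementary they equal them.

Collecting the eigenspaces of $Z$, we have found
\begin{align}
\beta\ne0:&\quad \beta Z>0,\quad S=\lambda V,\quad \alpha T'=\lambda P,\quad
\lambda=(\beta Z^{-1})^{1/2},\label{sol1}\\
\beta=0:&\quad \alpha>0,\quad P=\sqrt\alpha\,\Sigma V,\quad
\Sigma={\rm sign}\,T' .\label{sol2}
\end{align}

\subsection{Sum of Abelian kinks for $\beta\ne0$}

By Eq.~(\ref{sol1}), $S$ commutes with $T$. The pair $(T,P)$ thus obeys
\begin{equation}
T'=\lambda P/\alpha,\qquad P'=\lambda VV_T .
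\end{equation}
The Hermitian parts of the right-hand sides define a smooth vector field on
the open set of Hermitian pairs with $\beta Z>0$. This field is tangent to
the diagonal pairs. We can diagonalize $T$ and $P$ together at one point, and
by uniqueness they stay diagonal for all $x$. Differentiating $Z$ then gives
$Z'=0$. Each diagonal entry has its own constant $\lambda>0$ and satisfies
\begin{equation}\label{abel}
\beta+\alpha T'^2=\lambda^2V^2,\qquad \alpha T''=\lambda^2VV_T .
\end{equation}
Conversely, Eq.~(\ref{abel}) gives $Y=1/(2\lambda)$ and solves all of
Eq.~(\ref{red}).

Eq.~(\ref{abel}) is the equation analyzed in Refs.~\cite{KKKL,KKL}. For
$V=1/\cosh(T/R)$, the variable $\chi=\sinh(T/R)$ obeys
$\alpha R^2\chi'^2=\lambda^2-\beta-\beta\chi^2$. Table~1 recalls the
nonconstant solutions, including the one for $\beta=0$ and $N=1$.

\begin{center}
\begin{tabular}{|c|c|l|l|}\hline
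$\alpha$&$\beta$&Type&$\chi(x)$\\ \hline
&$\beta<0$&topological kink&$\sqrt{1+u^2}\,\sinh(x/\zeta)$\\
$>0$&$\beta=0$&thick BPS kink&$\lambda x/(R\sqrt\alpha)$\\
&$0<\beta<\lambda^2$&kink-antikink array&$\sqrt{u^2-1}\,\sin(x/\zeta)$\\ \hline
&$0<\beta<\lambda^2$&bounce&$\sqrt{u^2-1}\,\cosh(x/\zeta)$\\
$<0$&$\beta=\lambda^2$&half-kink&$\exp(x/\zeta)$\\
&$\beta>\lambda^2$&hybrid of half-kinks&$\sqrt{1-u^2}\,\sinh(x/\zeta)$\\ \hline
\end{tabular}\\[2mm]
Table 1: Abelian profiles, up to translation and reflections.\\
Here $u^2=\lambda^2/|\beta|$ and $\zeta=R\sqrt{|\alpha/\beta|}$.
\end{center}

\subsection{Non-Abelian BPS kink for $\beta=0$}

The critical case occurs for every $p\ge1$ and every $\theta$ when
$G^{11}>0$. Indeed, take a $G$-orthonormal coframe with $e^1\propto dx$, and
let $F=\pm e^0\wedge e^1$. Then $\beta=0$ and $n\propto e^1$. For at least
one sign $n\ne0$, which gives $\alpha>0$.

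By Eq.~(\ref{sol2}), $\Sigma$ commutes with $T$ as well as with $T'$. Since
$S=\sqrt\alpha\,\Sigma T'$, we have $dV[S]=\sqrt\alpha\,\Sigma\,[V(T)]'$. The
tachyon equation thus reduces to $\Sigma'=0$, and the block splits into parts
with $\Sigma=1$ and $\Sigma=-1$. The $C_{\rm A}^\nu$ cannot all vanish, since
Eq.~(\ref{cof}) would then give $C_{\rm S}^\perp=-\alpha=0$. So the gauge
equation makes $Y$ constant. On a part of size $k$, Eq.~(\ref{Y}) becomes
\begin{equation}\label{flow}
YT'+T'Y=\pm\frac{V(T)}{\sqrt\alpha},\qquad Y=\mbox{constant}>0 .
\end{equation}
The matrix $2\hat{\cal T}_pC_{\rm A}^\nu Y$ is the electric flux through the
wall. The two signs are related by $x\to-x$, and we take the upper one.

Conversely, choose any positive $Y$ and any Hermitian $T(0)$.
Eq.~(\ref{flow}) is equivalent to
\begin{equation}
T'=\frac1{\sqrt\alpha}\int_0^\infty d\sigma\,e^{-\sigma Y}\,V(T)\,
e^{-\sigma Y}.
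\end{equation}
The right-hand side is smooth, bounded and positive definite. Hence there is
a unique solution for all $x$, and $T'>0$. It has $S=\sqrt\alpha\,T'$ and
$P=\sqrt\alpha\,V(T)$, so it satisfies Eq.~(\ref{red}).

Let $t(x)$ be one of the ordered eigenvalues of $T$. It is Lipschitz, and
almost everywhere $t'=\psi^\dagger T'\psi$ for a unit eigenvector $\psi$. The
Cauchy-Schwarz inequality gives
\begin{equation}
V(t)/\sqrt\alpha=2\,{\rm Re}\,\psi^\dagger YT'\psi
\le2\|Y\|\,\|T'\|^{1/2}\,(t')^{1/2}.
\end{equation}
Thus $t'\ge cV(t)^2$ with a constant $c>0$. All $k$ eigenvalues run from
$-\infty$ to $+\infty$, so the solution is a topological kink of charge $k$.

If $T$ commutes with $T'$ at a point, then $Y=V/(2S)$ commutes with $T$ there.
So $[Y,T(0)]\ne0$ implies $[T(0),T'(0)]\ne0$, and the solution is not a sum of
Abelian kinks. A splitting of $T(x)$ into a direct sum also splits $Y$, by
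Eq.~(\ref{Y}). The kink is therefore irreducible whenever $Y$ and $T(0)$ have
no common proper invariant subspace, which is the generic case. The simplest
example is $Y={\rm diag}(y_1,y_2)$ with $y_1\ne y_2$ and $T_{12}(0)\ne0$.
Modulo constant U($k$) rotations, irreducible pairs $(Y,T(0))$ depend on
$2k^2-(k^2-1)=k^2+1$ parameters. A sum of $k$ Abelian kinks has only $2k$,
the positions and the widths.

This completes the classification. \emph{For all $p$, $N$, $G$ and $\theta$,
the tachyon of a regular flat wall is a direct sum of zero blocks, Abelian
solutions (\ref{abel}) with $\beta\ne0$, and kinks or antikinks (\ref{flow})
with $\beta=0$. Every solution of Eq.~(\ref{abel}) or Eq.~(\ref{flow})
occurs.} For $N=1$ and the $1/\cosh$ potential, Table~1 is thus complete in
every dimension, with the NC gauge field included.

\subsection{Tension and descent relation}

On the kink (\ref{flow}) the Lagrangian is a total derivative, which is why we
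keep the name BPS used in Ref.~\cite{KKL}. For integrable $V$, minus the
action per unit coordinate worldvolume of the wall is
\begin{equation}\label{ten}
\hat{\cal T}_p\sqrt\alpha\int dx\,\tr V(T)T'
=k\,\hat{\cal T}_p\sqrt\alpha\int_{-\infty}^\infty V(t)\,dt ,
\end{equation}
independently of $Y$ and $T(0)$.

Let us express this in closed string variables. For a subcritical background
$B$ put ${\cal E}=\eta+B$, so that ${\cal E}^{-1}=G^{-1}+\theta$ and
$\hat{\cal T}_p^2={\cal T}_p^2\det{\cal E}/\det G$. Assume that $J=1-F\theta$
is invertible. The Seiberg-Witten map for constant fields~\cite{SW} is
$F_c=J^{-1}F$. With $E_c={\cal E}+F_c$, direct multiplication gives
\begin{equation}
JE_c=EG^{-1}{\cal E},\qquad
J^{\rm T}E^{-1}J=E_c^{-1}-(\theta-\theta F\theta).
\end{equation}
The second identity, valid for $\beta\neq0$, follows from the first together
with $G^{-1}{\cal E}=1+\theta F_c-\theta E_c$ and
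$J^{\rm T}(1+\theta F_c)=1$. We take the determinant of the first identity
and the $11$-component of the second, noting that $n_\mu=J_\mu{}^1$. The
result is
\begin{equation}\label{sw}
\hat{\cal T}_p^2\,(\alpha,\beta)=\det J\;{\cal T}_p^2\,(\alpha_c,\beta_c),
\end{equation}
where $\beta_c=-\det E_c$ and $\alpha_c=-\det[(E_c)_{\mu,\nu\ne1}]$. It
extends to $\beta=0$ by continuity.

For a linear potential $A_\mu=\Omega_{\mu\nu}x^\nu$ one has
$F=\Omega^{\rm T}-\Omega+\Omega\theta\Omega^{\rm T}$, and hence
$J^{\rm T}=(1+\theta\Omega)(1-\theta\Omega^{\rm T})$. The two factors have
equal determinants. So $\det J>0$, and $\sqrt{\det J}$ is the volume Jacobian
of the covariant coordinates $X^\mu=x^\mu+\theta^{\mu\nu}A_\nu$, for which
$X^1=x$. This Jacobian is familiar from the comparison of NC and ordinary DBI
actions for slowly varying fields~\cite{Seiberg,BY}.

A common positive factor in $(\alpha,\beta)$ is absorbed by $\lambda$ or $Y$.
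The NC and commutative theories therefore have the same profiles $T(x)$, to
all orders in $\theta$ and for any thickness. Per unit volume in the
coordinates $X$, Eq.~(\ref{ten}) becomes
\begin{equation}
k\,{\cal T}_{p-1}\sqrt{-\det[(\eta+B+F_c)_{\mu,\nu\ne1}]},\qquad
{\cal T}_{p-1}={\cal T}_p\int_{-\infty}^\infty V(t)\,dt .
\end{equation}
This is the DBI action density of $k$ D$(p-1)$-branes. For the $1/\cosh$
potential it gives the descent relation ${\cal T}_{p-1}=\pi R\,{\cal T}_p$.

\subsection{Non-Abelian kink for the symmetrized trace}

For $N\ge2$ one may instead symmetrize the action completely in $T$, $F$ and
$DT$~\cite{Tseytlin,Garousi}. We now show that non-Abelian kinks survive this
change. Take $V=1/\cosh T$ in units $R=1$, and a scalar potential $A$ with
constant $F$, $\beta=0$ and $\alpha>0$. The symmetrization $\Sym$ acts term
by term on the Taylor series about a point where $T$ and $T'>0$ are scalars.

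The first variation of a symmetrized trace is the symmetrization of the
ordinary partial derivatives. For ${\cal L}=V\sqrt{-\det M}$ these are
\begin{equation}
\frac{\partial{\cal L}}{\partial T}=\sqrt\alpha\,V_TT',\qquad
\frac{\partial{\cal L}}{\partial D_\nu T}
=-\frac{C_{\rm S}^\nu V}{\sqrt\alpha},\qquad
\frac{\partial{\cal L}}{\partial F_{\perp\nu}}
=-\frac{C_{\rm A}^\nu V}{\sqrt\alpha\,T'} .
\end{equation}
Since $\Sym(V_TT')=[V(T)]'$, the tachyon equation holds identically. Since
$[T,V]=0$, the gauge equation reduces to
\begin{equation}\label{sym}
\Sym\big[V(T)/T'\big]=\Pi=\mbox{constant}.
\end{equation}

Write $T=t+\tau$, $T'=V(t)q$ and $\Pi=1+\omega$, with $t$ scalar and $\tau$,
$\omega$ traceless. Eq.~(\ref{sym}) becomes
\begin{equation}
\Sym\big[(\cosh\tau+\tanh t\,\sinh\tau)^{-1}q^{-1}\big]=1+\omega .
\end{equation}
The series in $\tau$ and $q-1$ converges near zero uniformly in $t$, because
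$|\tanh t|\le1$. The implicit function theorem gives, again uniformly,
$q=1-\tau\tanh t-\omega+O(\|\tau\|^2+\|\omega\|^2)$. While $\tau$ is small,
$t'$ lies between two positive multiples of $V(t)$, and
\begin{equation}
\frac{d}{dt}(\tau\cosh t)=\cosh t\;O(\|\omega\|+\|\tau\|^2).
\end{equation}
Integration from $t=0$, where $\tau=\tau_0$, gives
$\|\tau\|\le\|\tau_0\|+c\,(\|\omega\|+\sup\|\tau\|^2)$. The supremum is over
the range of integration, and $c$ does not depend on that range. For small
$\tau_0$ and $\omega$, continuity then keeps $\tau$ small for all $t$. The
solution exists for all $x$, and all its eigenvalues run from $-\infty$ to
$+\infty$.

If $T$ and $T'$ commuted at $t=0$, Eq.~(\ref{sym}) would give
$[\omega,\tau_0]=0$. Every sufficiently small noncommuting pair
$(\omega,\tau_0)$ therefore gives a smooth non-Abelian kink of the
symmetrized action.

\section{Summary and Discussion}

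We have classified the flat tachyon walls of the DBI type NC action in every
dimension. On one brane, a nonzero tachyon forces the NC field strength to be
constant, for any NC parameter and any ordering of the star products. The six
known types of walls then exhaust the nonconstant solutions for the $1/\cosh$
potential. At zero tachyon the field strength can contain arbitrary functions.

On several branes the field strength is again constant in every block with
nonzero tachyon, but the list of walls is longer. At $\beta=0$ the tachyon
equation and the constraint leave the profile undetermined. It is fixed by the
conserved electric flux, which is a matrix and need not commute with the
tachyon. The resulting kinks (\ref{flow}) have $(k-1)^2$ more parameters than
a sum of $k$ Abelian kinks, and the same tension. They exist at $\theta=0$
too. Since NC U(1) gauge theory contains the U($N$) theories as
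sectors~\cite{GN}, they are also relevant to the U(1) action beyond the
ansatz (\ref{ans}).

Two qualifications apply for $N\ge2$. The flatness condition (\ref{chain})
excludes configurations of Nahm type, in which the components of the gauge
field along the wall fail to commute. Also, completeness has been proved for
the action (\ref{act}), while for the symmetrized trace we have proved only
existence. We have not studied the stability of the new kinks. It would be
interesting to find their boundary states and to see whether the additional
parameters are exact moduli in string theory.

\begin{thebibliography}{99}
\bibitem{SenRev} A.~Sen, \emph{Tachyon dynamics in open string theory},
hep-th/0410103.
\bibitem{Garousi} M.~R.~Garousi, \emph{Tachyon couplings on non-BPS D-branes
and Dirac-Born-Infeld action}, hep-th/0003122.
\bibitem{SenKink} A.~Sen, \emph{Dirac-Born-Infeld action on the tachyon kink
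and vortex}, hep-th/0303057.
\bibitem{KKL03} C.~Kim, Y.~Kim and C.~O.~Lee, \emph{Tachyon kinks},
hep-th/0304180.
\bibitem{KKKL} C.~Kim, Y.~Kim, O-K.~Kwon and C.~O.~Lee, \emph{Tachyon kinks on
unstable D$p$-branes}, hep-th/0305092.
\bibitem{CTT} V.~Cal\`o, G.~Tallarita and S.~Thomas, \emph{Non Abelian tachyon
kinks}, arXiv:0904.0601.
\bibitem{SW} N.~Seiberg and E.~Witten, \emph{String theory and noncommutative
geometry}, hep-th/9908142.
\bibitem{BKK} R.~Banerjee, Y.~Kim and O-K.~Kwon, \emph{Noncommutative tachyon
kinks as D$(p-1)$-branes from unstable D$p$-brane}, hep-th/0407229.
\bibitem{KKL} Y.~Kim, O-K.~Kwon and C.~O.~Lee, \emph{Domain walls in
noncommutative field theories}, hep-th/0411164.
\bibitem{MNT} D.~Mateos, S.~Ng and P.~K.~Townsend, \emph{Tachyons, supertubes
and brane/anti-brane systems}, hep-th/0112054.
\bibitem{Seiberg} N.~Seiberg, \emph{A note on background independence in
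noncommutative gauge theories, matrix model and tachyon condensation},
hep-th/0008013.
\bibitem{BY} R.~Banerjee and H.~S.~Yang, \emph{Exact Seiberg-Witten map,
induced gravity and topological invariants in noncommutative field theories},
hep-th/0404064.
\bibitem{Tseytlin} A.~A.~Tseytlin, \emph{On non-abelian generalisation of
Born-Infeld action in string theory}, hep-th/9701125.
\bibitem{GN} D.~J.~Gross and N.~A.~Nekrasov, \emph{Solitons in noncommutative
gauge theory}, hep-th/0010090.
\end{thebibliography}

\end{document}
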